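\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Noise-induced bistability on networks: the well-mixed population switches fastest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houchmandzadeh and Vallade (PRE 91:022115, 2015) computed the exact mean switching time and the stationary distribution of a noise-induced bistable system in which all individuals interact equally. Here the individuals are placed on a network. We give an exact expression for the switching time on any weighted network, and we prove that the well-mixed results are sharp bounds over all regular undirected networks, for every population size and every noise strength. The well-mixed population is the unique minimizer of the mean switching time, and it minimizes every increasing convex function of the switching time on average. It also maximizes every convex stationary average, including the probability of the boundary states and the factorial moments.
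\end{abstract}
\maketitle

\section{Introduction.}

Fluctuations can hold a system near states that its rate equations do not single out \cite{Horsthemke}. A standard example is a population of $N$ individuals in configuration $A$ or $B$, who copy one another and also change configuration spontaneously at rate $\epsilon>0$. It is known as the Moran model with mutation, the ant recruitment model \cite{Kirman} and the noisy voter model \cite{GM}. If each individual copies each of the others at rate $1$, the number $n$ of $A$ individuals jumps up and down at rates
\begin{equation}
W^+_n=(N-n)(n+\epsilon),\qquad W^-_n=n(N-n+\epsilon).\label{eq:W}
\end{equation}
We call this population \emph{well-mixed} (wm). Its rate equation has a single fixed point at $n=N/2$, but for small $\epsilon$ the population switches back and forth between $n=0$ and $n=N$.

Biancalani et al.\ \cite{BDM} calculated the mean switching time in a diffusion approximation. Houchmandzadeh and Vallade \cite{HV} obtained it exactly, as a double sum with the expansion $1/\epsilon+2(N-1)/N+O(\epsilon)$, and solved the master equation. Later work has treated several configurations \cite{HG}, time-dependent solutions of related choice models \cite{HM}, and general boundaries in the diffusion limit \cite{KK}. Sant and Valenti\'c \cite{SV} recently gave the Laplace transforms of the hitting times and the joint statistics of the failed attempts that precede a switch. All of these studies concern well-mixed populations.

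In a structured population, individual $i$ copies individual $j\neq i$ at a rate $r_{ij}\ge0$. In the state $\sigma=(\sigma_1,\dots,\sigma_N)\in\{A,B\}^N$, individual $i$ then changes configuration at rate
\begin{equation}
d_i(\sigma)+\epsilon,\qquad d_i(\sigma)=\sum_{j\ne i}r_{ij}\one\{\sigma_j\neq\sigma_i\}.\label{eq:rates}
\end{equation}
We call the network \emph{regular} if
\begin{equation}
r_{ij}=r_{ji},\qquad \sum_{j\neq i}r_{ij}=N-1\quad\text{for all }i.\label{eq:regular}
\end{equation}
Each individual then interacts as often as in the well-mixed population, and only its choice of partners differs. Rings, periodic lattices and all other $k$-regular graphs are included, with $r_{ij}=(N-1)/k$ on the links. Connectedness is not required.

On a network, $n$ is in general not a Markov process, and the $2^N$-state dynamics need not satisfy detailed balance. The model has been studied through annealed and pair approximations \cite{Carro,Peralta} and through limit theorems for large $N$ \cite{PR}. The exact result closest to ours concerns the system \emph{without} spontaneous changes. Haslegrave and Puljiz \cite{HP} proved that, from a uniformly random initial state, the complete graph has the smallest mean absorption time among regular graphs, as conjectured by Donnelly and Welsh \cite{DW}.

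In this article we show that the exact well-mixed solution bounds the switching time and the stationary state of every regular network, for all $N$ and all $\epsilon>0$. To our knowledge, no such comparison was available for the model with noise. Section \ref{sec:switch} treats the switching time and Section \ref{sec:stat} the stationary state. After the conclusion, Section \ref{sec:details} gives the proofs.

\section{Switching time.}\label{sec:switch}

Let $\tau_m$ be the first time at which $n=m$, the system being prepared at $n=0$. The switching time is $\tau_N$, and its mean is denoted by $\bar T$.

The classical duality of the voter model \cite{HL,GM} yields an exact expression for $\bar T$. Start one \emph{lineage} on each site. A lineage at $i$ moves to $j$ at rate $r_{ij}$, lineages merge when they occupy the same site, and each lineage is stopped at rate $2\epsilon$. Let $M(t)$ be the number of stopping events up to time $t$, and let $C$ be the time at which a single moving lineage is left. For any network, regular or not (see \ref{sub:exact}),
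\begin{equation}
\bar T=\frac1\epsilon+2\,\frac{\av{\int_0^{C}2^{-M(t)}dt}}{\av{2^{-M(C)}}}.\label{eq:T}
\end{equation}
On a connected network this gives
\begin{equation}
\bar T=\frac1\epsilon+2\av{C}_0+O(\epsilon),\label{eq:expansion}
\end{equation}
where $\av{C}_0$ is the mean time for all lineages to merge when $\epsilon=0$. In the well-mixed case $\av{C}_0=(N-1)/N$, which explains the constant term found in \cite{HV}. Equation (\ref{eq:T}) then reproduces their exact result in the form of a single sum,
\begin{equation}
\bar T_{\wm}=\sum_{k=1}^N\frac{(2\epsilon)_{(k-1)}}{k\,(\epsilon)_{(k)}},\label{eq:Twm}
\end{equation}
where $(\alpha)_{(k)}=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

The averages in (\ref{eq:T}) have no closed form on a general network. Our main result is that they can nevertheless be bounded exactly. We write $x_+=\max(x,0)$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every regular network, every $\epsilon>0$ and every integer $m$ with $N/2\le m\le N$,}
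\begin{equation}
\av{(\tau_m-t)_+}\ \ge\ \av{(\tau_m-t)_+}_{\wm}\qquad\text{\emph{for all }}t\ge0.\label{eq:icx}
\end{equation}
\emph{If $m\geq3$ and the network is not well-mixed, then $\av{\tau_m}>\av{\tau_m}_{\wm}$. In particular,}
\begin{equation}
\bar T\ \ge\ \sum_{k=1}^N\frac{(2\epsilon)_{(k-1)}}{k\,(\epsilon)_{(k)}},\label{eq:main}
\end{equation}
\emph{with equality if and only if $r_{ij}=1$ for all $i\ne j$.}
\medskip

An increasing convex function of $\tau\ge0$ is a constant plus a positive superposition of the functions $(\tau-t)_+$. Inequality (\ref{eq:icx}) therefore extends to all moments $\av{\tau_m^k}$, $k\ge1$, and to all exponential moments. The values $m<N$ cover the case where a switch is recorded when $A$ reaches a prescribed majority.

The quantity that governs the comparison is the excess weight of discordant links,
\begin{equation}
\delta(\sigma)=\sum_{i:\sigma_i=A}\ \sum_{j:\sigma_j=B}r_{ij}-n(N-n).\label{eq:delta}
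\end{equation}
On a regular network, $n$ jumps at rates $W_n^\pm+\delta$. States with $\delta>0$ therefore diffuse faster than the well-mixed population. Such states exist: if $A$ and $B$ occupy the two sides of a bipartite graph, the discordant weight is nearly twice its well-mixed value.

For $\epsilon=0$, Haslegrave and Puljiz \cite{HP} condition on the sequence of values taken by $n$ and show that $\delta$ is nonpositive on average. We borrow their observation that an individual with many discordant links both flips sooner and removes more discordant links when it flips. Their conditioning, however, requires the direction of a jump to be independent of $\delta$, which is false when $\epsilon>0$. A switch must then climb against the drift $W^+_n-W^-_n=\epsilon(N-2n)$, and successful attempts are biased towards large $\delta$. We control this bias with a test function that is exponential in $\delta$ (see \ref{sub:lemma} and \ref{sub:proof1}).

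Theorem 1 bears on the proposal of \cite{HV} to measure the interaction rate $r$ from switching times. If all the $r_{ij}$ are multiplied by $r$, the constant term in (\ref{eq:expansion}) becomes $2\av{C}_0/r$. Letting $\epsilon\to0$ in (\ref{eq:main}) gives $\av{C}_0\ge(N-1)/N$. When the well-mixed expansion is fitted to a population living on a connected regular network, the resulting value of $r$ is thus a lower bound on the true one.

Some hypothesis on the network is necessary. Suppose that everybody copies individual 1 at rate $N-1$ and that there are no other interactions. Then (\ref{eq:expansion}) holds with $\av{C}_0=(N-1)^{-1}\sum_{k=1}^{N-1}k^{-1}$, which is less than $(N-1)/N$ for $N\ge4$. For small $\epsilon$, this population switches faster than the well-mixed one.

\section{Stationary state.}\label{sec:stat}

In the well-mixed population, the stationary distribution of $n$ is \cite{HV}
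\begin{equation}
P_{\wm}(n)=\binom Nn\frac{(\epsilon)_{(n)}(\epsilon)_{(N-n)}}{(2\epsilon)_{(N)}}.\label{eq:Pwm}
\end{equation}
Let $P(n)$ be the stationary distribution on a network. By symmetry, both have mean $N/2$. The method used for Theorem 1 shows that (\ref{eq:Pwm}) is the more spread out of the two (see \ref{sub:proof2}).

\medskip\noindent\textbf{Theorem 2.} \emph{For every regular network, every $\epsilon>0$ and every convex function $f$ on $\{0,\dots,N\}$,}
\begin{equation}
\sum_n f(n)P(n)\ \le\ \sum_n f(n)P_{\wm}(n).\label{eq:cx}
\end{equation}
\emph{The inequality is strict unless $f$ is affine or the network is well-mixed.}

\subsection{Boundary probabilities.}

The indicator of $n=N$ is convex, so
\[
P(0)=P(N)\le\frac{(\epsilon)_{(N)}}{(2\epsilon)_{(N)}}.
\]
Any departure from uniform mixing within the class (\ref{eq:regular}) therefore makes the boundary states less probable, while it lengthens the mean time needed to pass from one to the other.

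\subsection{Factorial moments.}

The functions $n(n-1)\cdots(n-q+1)$ are convex on the nonnegative integers. Hence, for $2\le q\le N$,
\[
\av{n(n-1)\cdots(n-q+1)}\le N(N-1)\cdots(N-q+1)\,\frac{(\epsilon)_{(q)}}{(2\epsilon)_{(q)}}.
\]
The same comparison holds for the generating function $\av{z^n}$ at every $z>0$. All Chernoff bounds for the distribution (\ref{eq:Pwm}) thus apply unchanged to every regular network.

\section{Conclusion.}

The exact solution of \cite{HV} describes one interaction network. We have shown that it is also the extreme case among all regular networks: none of them has a shorter mean switching time or a broader stationary distribution. These statements involve no closure approximation and no limit. They hold in the bimodal regime $\epsilon<1$ and also for $\epsilon>1$, where reaching a boundary state is a rare event.

The proof uses the symmetry of the $r_{ij}$, the equality of the total interaction rates, and the equality of the two spontaneous rates. We have not determined whether the bounds survive for unequal spontaneous rates, or for irregular undirected networks of given total weight. We also do not know whether (\ref{eq:icx}) can be strengthened to an inequality between the survival probabilities at each time.

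\section{Mathematical details.}\label{sec:details}

\subsection{Exact expression for the switching time.}\label{sub:exact}

A spontaneous change at rate $\epsilon$ is equivalent to a reset at rate $2\epsilon$, in which the new configuration is chosen by a fair coin. Follow each individual backward from time $t$ through the copying events, and stop at the first reset. This produces the lineages of Section \ref{sec:switch}. Let $\Lambda_t$ be the set of sites occupied by moving lineages after a backward time $t$, and let $A(\sigma)$ be the set of $A$ sites of the initial state $\sigma$. The population is entirely $A$ at time $t$ if and only if the $M(t)$ coins all show $A$ and $\Lambda_t\subset A(\sigma)$. Therefore
\[
P(N,t|\sigma)=\av{2^{-M(t)}\one\{\Lambda_t\subset A(\sigma)\}}.
\]
Only one state has $n=N$. By the strong Markov property, the Laplace transform of $P(N,t|\sigma)$ is $\av{e^{-z\tau_N}}_\sigma$ times that of the return probability $\av{2^{-M(t)}}$. The full law of $\tau_N$ is thus given by
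\[
1-\av{e^{-z\tau_N}}_\sigma=\frac{\av{\int_0^\infty e^{-zt}\,2^{-M(t)}\one\{\Lambda_t\not\subset A(\sigma)\}\,dt}}{\av{\int_0^\infty e^{-zt}\,2^{-M(t)}\,dt}}.
\]
Dividing by $z$ and letting $z\to0$, we obtain
\begin{equation}
\av{\tau_N}_\sigma=\frac{\av{\int_0^\infty 2^{-M(t)}\one\{\Lambda_t\not\subset A(\sigma)\}\,dt}}{\av{2^{-M(\infty)}}}.\label{eq:Tsigma}
\end{equation}
If $n=0$ initially, the indicator equals 1 as long as a lineage is moving. Lineages disappear one at a time. After time $C$, the last one lives for an independent exponential time of mean $1/(2\epsilon)$, and $M(\infty)=M(C)+1$. Splitting the integral at $C$ gives (\ref{eq:T}).

The two averages in (\ref{eq:T}) solve finite linear systems whose coefficients are affine in $\epsilon$. These systems are nonsingular at $\epsilon=0$ whenever all lineages eventually merge, and (\ref{eq:expansion}) follows.

In the well-mixed population, $k$ lineages merge at rate $k(k-1)$ and are stopped at rate $2\epsilon k$. The mean time spent with $k$ lineages is $1/[k(k-1+2\epsilon)]$. Independently of this time, the step $k\to k-1$ multiplies $2^{-M}$ on average by $(k-1+\epsilon)/(k-1+2\epsilon)$. Given its size and $M(t)$, the set $\Lambda_t$ is uniformly distributed. For an initial state with $n$ individuals $A$, equation (\ref{eq:Tsigma}) becomes
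\begin{equation}
\bar T_{\wm}(n)=\sum_{k=1}^N\frac{(2\epsilon)_{(k-1)}}{k\,(\epsilon)_{(k)}}\left[1-\binom nk\Big/\binom Nk\right].\label{eq:Tn}
\end{equation}
This gives (\ref{eq:Twm}) at $n=0$. It also shows that $\bar T_{\wm}(n)$ is strictly concave.

\subsection{A comparison lemma.}\label{sub:lemma}

From now on the network is regular. For $N\le3$, condition (\ref{eq:regular}) forces $r_{ij}=1$, so we assume $N\ge4$. The backward generators of the network and of the well-mixed population are
\begin{align*}
\cG F(\sigma)&=\sum_i(d_i+\epsilon)\left[F(\sigma^i)-F(\sigma)\right],\\
\cL f(n)&=W^+_n[f(n+1)-f(n)]+W^-_n[f(n-1)-f(n)],
\end{align*}
where $\sigma^i$ is $\sigma$ with individual $i$ flipped. We write
\[
\Delta f(n)=f(n+1)-2f(n)+f(n-1),\qquad s=\frac{1}{N-1+\epsilon}.
\]
Note that $W^\pm_n\ge1/s$ for $1\le n\le N-1$. By (\ref{eq:regular}), $\delta=0$ whenever $n\in\{0,1,N-1,N\}$.

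\medskip\noindent\textbf{Lemma.} \emph{Let $\ell$ be an integer with $N/2\le\ell\le N-1$, and let $I=\{2,\dots,\ell-1\}$. Let $h_t(n)$, $0\le n\le\ell+1$, be continuously differentiable in $t\ge0$, and put $\chi_t=\Delta h_t$. Assume that}
\begin{equation}
\chi_t\ge0\ \text{ \emph{on} }\{1,\dots,\ell\},\qquad \Delta\cL h_t\le\partial_t\chi_t\le0\ \text{ \emph{on} }I.\label{eq:hyp}
\end{equation}
\emph{Then there is a function $w_t(n)\ge0$, vanishing outside $I$ and with $\partial_tw_t=0$ at $t=0$, such that}
\begin{equation}
F_t(\sigma)=h_t(n)+w_t(n)\,\frac{e^{s\delta(\sigma)}-1}{s}\label{eq:F}
\end{equation}
\emph{satisfies}
\begin{equation}
(\cG-\partial_t)F_t(\sigma)\le(\cL-\partial_t)h_t(n)\label{eq:comparison}
\end{equation}
\emph{for all states with $n<\ell$, and for all states if $\ell=N-1$. If $h$ does not depend on $t$, neither does $w$. If $2\in I$ and $\chi_0(2)>0$, then at $t=0$ the inequality is strict at any state whose only $A$ individual $k$ has $r_{ik}\neq1$ for some $i\ne k$.}
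\medskip

If $I$ is empty, only the states with $n\le1$ are concerned, and $w=0$ will do. We therefore assume $\ell\ge3$. The subscript $t$ is dropped when no confusion can arise.

\paragraph{Positivity.}
Call a matrix $B$ \emph{dissipative} if its off-diagonal entries are nonnegative and its row sums are strictly negative. It then generates a Markov chain with killing, so $e^{tB}$ and $-B^{-1}=\int_0^\infty e^{tB}dt$ have nonnegative entries. Consequently, with inequalities read componentwise,
\begin{equation}
Bx\le0\ \Rightarrow\ x\ge0,\qquad\qquad \partial_tx\ge Bx\ \text{ and }\ x_0\ge0\ \Rightarrow\ x_t\ge0.\label{eq:pos}
\end{equation}
If $B$ is also irreducible, all entries of $-B^{-1}$ are positive.

\paragraph{Two identities.}
Define
\begin{align*}
\cJ f(n)&=2(n+\epsilon)f(n+1)+2(N-n+\epsilon)f(n-1),\\
\cA g(n)&=W^+_{n+1}[g(n+1)-g(n)]+W^-_{n-1}[g(n-1)-g(n)]-(4\epsilon+2)g(n),\\
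\cK g(n)&=2(n+1+\epsilon)g(n+1)+2(N-n+1+\epsilon)g(n-1)+4g(n).
\end{align*}
Then
\begin{equation}
\Delta\cL f=\cA\Delta f,\qquad\Delta\cJ f=\cK\Delta f.\label{eq:commute}
\end{equation}
For the first identity, put $D_n=f(n+1)-f(n)$ and $g=\Delta f$, and expand:
\[
\Delta\cL f(n)=W^+_{n+1}D_{n+1}-(2W^+_n+W^-_{n+1})D_n+(W^+_{n-1}+2W^-_n)D_{n-1}-W^-_{n-1}D_{n-2}.
\]
Express all the $D$'s through $D_n$ and $g$. The coefficient of $D_n$ is $\Delta W^+-\Delta W^-=0$. The coefficients of $g(n+1)$ and $g(n-1)$ are $W^+_{n+1}$ and $W^-_{n-1}$, and that of $-g(n)$ is $W^+_{n-1}+2W^-_n-W^-_{n-1}=W^+_{n+1}+W^-_{n-1}+4\epsilon+2$. The second identity follows from the rule $\Delta(nf)=n\Delta f+f(n+1)-f(n-1)$ and from $f(n+2)-2f(n)+f(n-2)=g(n+1)+2g(n)+g(n-1)$.

\paragraph{The function $w$.}
The operator $\cM=\cL-\cJ$ reads
\begin{gather*}
\cM f(n)=p_nf(n+1)+q_nf(n-1)-(W^+_n+W^-_n)f(n),\\
p_n=(N-n-2)(n+\epsilon),\qquad q_n=(n-2)(N-n+\epsilon).
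\end{gather*}
Its row sums are $-2(N+2\epsilon)$, and $p_n,q_n\ge0$ for $2\le n\le N-2$. Its restriction to $I$ is therefore dissipative. Set $w=0$ outside $I$, and define $w$ on $I$ by
\begin{equation}
\cM w_0+\chi_0=0,\qquad\partial_tw_t=\cM w_t+\chi_t.\label{eq:w}
\end{equation}
By (\ref{eq:pos}), $w\ge0$. The derivative $v=\partial_tw$ vanishes at $t=0$ and obeys $\partial_tv=\cM v+\partial_t\chi\le\cM v$. Hence $\partial_tw\le0$. If $h$ is independent of $t$, so is $w$.

The next three steps establish the bounds
\begin{equation}
\Delta w\le s\,\cJ w,\qquad\Delta w\le s\chi\qquad\text{on }I.\label{eq:bounds}
\end{equation}

\paragraph{A three-point inequality.}
Let $g_-,g_0,g_+,c\ge0$ and $a\ge b\ge1/s$. Then
\begin{equation}
a(g_+-g_0)+b(g_--g_0)\le c\quad\Rightarrow\quad g_+-2g_0+g_-\le\max(g_-,sc).\label{eq:three}
\end{equation}
Indeed, if $g_+\le g_0$, the second difference is at most $g_-$. If $g_+>g_0$, we may replace $a$ by $b$ in the hypothesis, and the second difference is at most $c/b\le sc$.

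\paragraph{First bound.}
On $I$, equation (\ref{eq:w}) gives $\cL w=\cJ w-\chi+\partial_tw\le\cJ w$. Suppose that $n\le N/2$. Then $W^+_n\ge W^-_n\ge1/s$, and (\ref{eq:three}) yields
\[
\Delta w(n)\le\max\{w(n-1),\,s\cJ w(n)\}.
\]
The maximum equals $s\cJ w(n)$ because $2s(N-n+\epsilon)\ge1$. For $n\ge N/2$, exchange the roles of $n+1$ and $n-1$. This proves the first bound in (\ref{eq:bounds}).

The same argument shows that
\begin{equation}
\Delta\chi\le s\,\cK\chi\qquad\text{on }I.\label{eq:chi}
\end{equation}
We may suppose that $\Delta\chi(n)>0$. By (\ref{eq:hyp}) and (\ref{eq:commute}), $\cA\chi\le0$. For $n\le N/2$ we have $W^+_{n+1}-W^-_{n-1}=(2+\epsilon)(N-2n)\ge0$ and $W^-_{n-1}\ge1/s$, so (\ref{eq:three}) gives
\[
\Delta\chi(n)\le\max\{\chi(n-1),\,s(4\epsilon+2)\chi(n)\}.
\]
The first entry is at most $s\cK\chi(n)$ because $2s(N-n+1+\epsilon)\ge1$. So is the second, because $\chi(n+1)+\chi(n-1)\ge2\chi(n)$ implies $\cK\chi(n)\ge(4\epsilon+4)\chi(n)$. The case $n\ge N/2$ is symmetric.

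\paragraph{Second bound.}
On $\{1,\dots,\ell\}$, put
\[
X=s\chi-\Delta w,\qquad R=\cM w+\chi-\partial_tw.
\]
The residual $R$ vanishes on $I$. At the two end points,
\begin{align*}
R(1)&=p_1w(2)+\chi(1),& X(1)&=s\chi(1)-w(2),\\
R(\ell)&=q_\ell w(\ell-1)+\chi(\ell),& X(\ell)&=s\chi(\ell)-w(\ell-1).
\end{align*}
Let $\cB=\cA-\cK$. Applying $\Delta$ to the definition of $R$ and using (\ref{eq:commute}), we find $\partial_t\Delta w=\cB\Delta w+\Delta\chi-\Delta R$ on $I$. Since $\partial_t\chi\ge\cA\chi$, it follows from (\ref{eq:chi}) that
\[
\partial_tX\ \ge\ \cB X+(s\cK\chi-\Delta\chi)+\Delta R\ \ge\ \cB X+\Delta R\qquad\text{on }I.
\]
In row $n$ of $\cB$, the coefficients of $X(n+1)$ and $X(n-1)$ are $p_{n+1}$ and $q_{n-1}$. If $\cB_I$ denotes the restriction of $\cB$ to $I$, then
\[
\cB X+\Delta R=\cB_IX+\one\{n=2\}\,[q_1X(1)+R(1)]+\one\{n=\ell-1\}\,[p_\ell X(\ell)+R(\ell)].
\]
We have $p_1\ge0$, $q_1=-1/s$, $p_\ell\ge-1/s$ and $q_\ell-p_\ell=(2+\epsilon)(2\ell-N)\ge0$. Both brackets are therefore nonnegative:
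\begin{align*}
q_1X(1)+R(1)&=(p_1-q_1)\,w(2)\ge0,\\
p_\ell X(\ell)+R(\ell)&=(1+sp_\ell)\chi(\ell)+(q_\ell-p_\ell)\,w(\ell-1)\ge0.
\end{align*}
Thus $\partial_tX\ge\cB_IX$ on $I$.

The off-diagonal entries of $\cB_I$ are nonnegative. The row sums of $\cB$ are $-(2N+8\epsilon+10)$, and deleting the entries $q_1$ and $p_\ell$ raises a row sum by at most $2/s=2(N-1+\epsilon)$. So $\cB_I$ is dissipative. At $t=0$ we have $\partial_tX=s\,\partial_t\chi\le0$ on $I$, hence $\cB_IX_0\le0$. The two implications in (\ref{eq:pos}) now give $X_0\ge0$ and then $X_t\ge0$ on $I$. This is the second bound in (\ref{eq:bounds}).

\paragraph{Action of the generator.}
The network enters only in this step. By (\ref{eq:regular}) and (\ref{eq:delta}),
\begin{equation}
\sum_{i:\sigma_i=B}(d_i-n)=\sum_{i:\sigma_i=A}\left(d_i-(N-n)\right)=\delta.\label{eq:sums}
\end{equation}
For a function of $n$ alone, it follows that
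\begin{equation}
\cG f=\cL f+\delta\,\Delta f,\label{eq:Gf}
\end{equation}
the last term being absent when $n=0$ or $N$. Flipping individual $i$ changes the discordant weight by $N-1-2d_i$. Therefore
\[
\delta(\sigma^i)-\delta(\sigma)=\begin{cases}-2(d_i-n)&\text{if }\sigma_i=B,\\-2\left(d_i-(N-n)\right)&\text{if }\sigma_i=A.\end{cases}
\]
The second derivative of $x\mapsto(x+\epsilon)e^{-2sx}$ is $4s[s(x+\epsilon)-1]e^{-2sx}$. By our choice of $s$, this function is strictly concave on $[0,N-1]$. It lies below its tangents, so for $x,y\in[0,N-1]$,
\begin{equation}
(x+\epsilon)e^{-2s(x-y)}\le(y+\epsilon)+\left[1-2s(y+\epsilon)\right](x-y),\label{eq:tangent}
\end{equation}
with equality only if $x=y$. Apply this with $x=d_i$, taking $y=n$ for the $B$ individuals and $y=N-n$ for the $A$ individuals. Put $u=s\delta(\sigma)$ and sum over $i$ using (\ref{eq:sums}). Since $w\ge0$,
\begin{align*}
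e^{-u}\,\cG\!\left(we^{s\delta}\right)\le{}&w(n+1)\left[W^+_n+\delta-2(n+\epsilon)u\right]+w(n-1)\left[W^-_n+\delta-2(N-n+\epsilon)u\right]\\
&-w(n)\left[W^+_n+W^-_n+2\delta\right]\\
={}&\cL w+\delta\,\Delta w-u\,\cJ w.
\end{align*}
Together with (\ref{eq:Gf}), applied to $h$ and to $w$, this gives
\begin{equation}
(\cG-\partial_t)F-(\cL-\partial_t)h\le\delta\chi+\frac1s\left[(e^u-1)\left(\cL w-\partial_tw+\delta\,\Delta w\right)-ue^u\cJ w\right].\label{eq:almost}
\end{equation}
The right-hand side vanishes when $\delta=0$, which covers $n\in\{0,1,N-1,N\}$. For $n\in I$, substitute $\cL w-\partial_tw=\cJ w-\chi$ from (\ref{eq:w}) and $\delta=u/s$. The right-hand side becomes
\[
-\frac1{s^2}\Big[(s\chi-\Delta w)\,(e^u-1-u)+(s\cJ w-\Delta w)\,(ue^u-e^u+1)\Big].
\]
Both functions of $u$ are nonnegative for all real $u$, and both coefficients are nonnegative by (\ref{eq:bounds}). This proves (\ref{eq:comparison}).

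Finally, (\ref{eq:w}) gives $(W^+_2+W^-_2)\,w_0(2)\ge\chi_0(2)$, so $w_0(2)>0$ if $\chi_0(2)>0$. In the state whose only $A$ individual is $k$, we have $d_i=r_{ik}$ for $i\neq k$. If some $r_{ik}\ne1$, then (\ref{eq:tangent}) is strict for that $i$, and so is (\ref{eq:almost}) at $t=0$. The lemma is proved.

\subsection{Proof of Theorem 1.}\label{sub:proof1}

Let $\ell=\min(m,N-1)$, so that $\ell\ge N/2$. For $0\le n\le m$, let $\varphi_t(n)$ be the probability that the well-mixed population, started at $n$, has reached $m$ by time $t$. It is nondecreasing in $t$. It is also nondecreasing in $n$, since a path from $n-1$ to $m$ must pass through $n$. If $m<N$, define $\varphi_t(m+1)$ by the condition $\cL\varphi_t(m)=0$. In all cases,
\[
\partial_t\varphi=\cL\varphi\qquad\text{for }0\le n\le\ell,
\]
and $\varphi_t(n)\to1$ exponentially fast for $0\le n\le\ell+1$.

\paragraph{Convexity.}
We claim that $\psi=\Delta\varphi$ is nonnegative on $\{1,\dots,\ell\}$. At $n=\ell$, the backward equation reads
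\[
W^+_\ell\,\psi(\ell)=\partial_t\varphi(\ell)+\epsilon(2\ell-N)\left[\varphi(\ell)-\varphi(\ell-1)\right]\ge0.
\]
On $\{1,\dots,\ell-1\}$, identity (\ref{eq:commute}) gives $\partial_t\psi=\cA\psi$. The initial value $\psi_0$ is nonnegative there, because $\varphi_0(n)=\one\{n=m\}$ for $n\le m$. The restriction of $\cA$ to this set is dissipative. The boundary term $W^+_\ell\psi(\ell)$ is nonnegative, and there is no other since $W^-_0=0$. The claim follows from (\ref{eq:pos}).

\paragraph{Test function.}
Set
\[
h_t(n)=-\int_t^\infty\left[1-\varphi_{t'}(n)\right]dt'.
\]
For $n\le m$, $-h_t(n)$ is the well-mixed average of $(\tau_m-t)_+$ starting from $n$. We have $\partial_th=\cL h=1-\varphi$ for $n\le\ell$. Moreover $\chi_t=\int_t^\infty\psi_{t'}dt'\ge0$, and $\Delta\cL h=\partial_t\chi=-\psi\le0$ on $I$. The lemma applies, and the function (\ref{eq:F}) satisfies
\[
\cG F_t\le\partial_tF_t\quad\text{for }n<m,\qquad F_t=0\quad\text{for }n=m.
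\]

\paragraph{Mean.}
At $t=0$ and for $n<m$, we have $\partial_tF=1-\varphi_0=1$, so $\cG F_0\le1$. The chain is finite and irreducible, so $\tau_m$ has finite mean. For any initial state with $n\le m$, Dynkin's formula gives
\begin{equation}
\av{\tau_m}_\sigma+F_0(\sigma)=\av{\int_0^{\tau_m}\left[1-\cG F_0(\sigma(t))\right]dt}_{\!\sigma}\ge0.\label{eq:dynkin}
\end{equation}
At $n=0$ we have $-F_0=-h_0(0)=\av{\tau_m}_{\wm}$, which proves the inequality for the mean.

Suppose that $m\ge3$. Then $2\in I$. For $n\le m$ we have $h_0(n)=\bar T_{\wm}(m)-\bar T_{\wm}(n)$, so $\chi_0(2)>0$ by (\ref{eq:Tn}). If some $r_{ik}\ne1$, the integrand in (\ref{eq:dynkin}) is positive at the state whose only $A$ individual is $k$. This state is reached at the first jump with probability $1/N$, so the inequality is strict.

\paragraph{All times.}
Fix $t>0$, and let $\tilde\sigma$ be the process stopped at $\tau_m$. The inequality $\cG F\le\partial_tF$ makes $F_{t-t'}(\tilde\sigma(t'))$ a supermartingale for $0\le t'\le t$. By the Markov property at time $t$ and by (\ref{eq:dynkin}),
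\[
\av{(\tau_m-t)_+}_\sigma=\av{\av{\tau_m}_{\tilde\sigma(t)}}_\sigma\ \ge\ -\av{F_0(\tilde\sigma(t))}_\sigma\ \ge\ -F_t(\sigma).
\]
At $n=0$ the last member is $-h_t(0)=\av{(\tau_m-t)_+}_{\wm}$, which is (\ref{eq:icx}). Since $w\ge0$, the comparison with the well-mixed population started at the same $n$ also holds from any state with $n\le m$ and $\delta\le0$.

\subsection{Proof of Theorem 2.}\label{sub:proof2}

Let $\bar f=\sum_nf(n)P_{\wm}(n)$. The well-mixed chain is irreducible, so the equation $\cL h=\bar f-f$ has a solution $h$ on $\{0,\dots,N\}$. By (\ref{eq:commute}), $\chi=\Delta h$ satisfies
\[
\cA\chi=\Delta\cL h=-\Delta f\le0\qquad\text{on }\{1,\dots,N-1\}.
\]
This system is closed because $W^-_0=W^+_N=0$, and its matrix is dissipative and irreducible. Hence $\chi\ge0$, and $\chi>0$ everywhere unless $f$ is affine.

The lemma, with $\ell=N-1$ and no time dependence, provides a function $F$ such that $\cG F\le\bar f-f(n)$ at every state. The stationary average of $\cG F$ on the network is zero, and (\ref{eq:cx}) follows. If $f$ is not affine and the network is not well-mixed, the pointwise inequality is strict at some state. Every state has positive stationary probability, so (\ref{eq:cx}) is then strict.

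\begin{thebibliography}{99}

\bibitem{Horsthemke} W. Horsthemke and R. Lefever. \emph{Noise-Induced Transitions}. Springer, Berlin, 1984.

\bibitem{Kirman} A. Kirman. Ants, rationality, and recruitment. \emph{Q. J. Econ.}, 108:137, 1993.

\bibitem{GM} B. L. Granovsky and N. Madras. The noisy voter model. \emph{Stochastic Process. Appl.}, 55:23, 1995.

\bibitem{BDM} T. Biancalani, L. Dyson, and A. J. McKane. Noise-induced bistable states and their mean switching time in foraging colonies. \emph{Phys. Rev. Lett.}, 112:038101, 2014.

\bibitem{HV} B. Houchmandzadeh and M. Vallade. Exact results for a noise-induced bistable system. \emph{Phys. Rev. E}, 91:022115, 2015. arXiv:1501.01412.

\bibitem{HG} F. Herrer\'ias-Azcu\'e and T. Galla. Consensus and diversity in multi-state noisy voter models. arXiv:1903.09198, 2019.

\bibitem{HM} J. Holehouse and J. Moran. Exact time-dependent dynamics of discrete binary choice models. arXiv:2201.09573, 2022.

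\bibitem{KK} R. Kazakevi\v{c}ius and A. Kononovicius. Mean first passage time of the symmetric noisy voter model with arbitrary initial and boundary conditions. arXiv:2512.02519, 2025.

\bibitem{SV} J. Sant and I. Valenti\'c. From invasion to replacement: excursions of the Moran model. arXiv:2611.31663, 2026.

\bibitem{Carro} A. Carro, R. Toral, and M. San Miguel. The noisy voter model on complex networks. \emph{Sci. Rep.}, 6:24775, 2016.

\bibitem{Peralta} A. F. Peralta, A. Carro, M. San Miguel, and R. Toral. Stochastic pair approximation treatment of the noisy voter model. \emph{New J. Phys.}, 20:103045, 2018.

\bibitem{PR} R. Pymar and N. Rivera. Asymptotic behaviour of the noisy voter model density process. arXiv:2112.01478, 2021.

\bibitem{HP} J. Haslegrave and M. Puljiz. Reaching consensus on a connected graph. \emph{J. Appl. Probab.}, 54:88, 2017. arXiv:1511.05435.

\bibitem{DW} P. Donnelly and D. Welsh. Finite particle systems and infection models. \emph{Math. Proc. Cambridge Philos. Soc.}, 94:167, 1983.

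\bibitem{HL} R. A. Holley and T. M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. \emph{Ann. Probab.}, 3:643, 1975.

\end{thebibliography}

\end{document}
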